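\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\sgn{\operatorname{sgn}}
\def\Sign{\operatorname{Sign}}
\def\rank{\operatorname{rank}}
\def\im{\operatorname{im}}
\def\C{\mathbb{C}}

\begin{document}

\title{On Levine--Tristram signatures of positive braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give explicit linear bounds on all Levine--Tristram signatures of positive braids.
For the homogenized classical signature they raise the lower constant from $1/4$ to $0.278$.
We show that the best constants at $e^{2\pi i\theta}$ differ from $2\theta$ by exactly the order $\theta^{3/2}$,
and that torus links do not give the best lower constant for any $\theta$.
We also construct positive braid knots all of whose Levine--Tristram signatures are smaller than the genus,
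and determine the order of the largest deviation of the signature of a permutation braid from half its length.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the best constants in linear bounds for signatures of positive braids.
Let $B_m$ be the braid group with standard generators $\sigma_1,\ldots,\sigma_{m-1}$, and let $\ell:B_m\to\mathbb{Z}$ be the exponent sum.
A braid is positive if it is a product of the $\sigma_j$.
For $0<\theta<1$, put $\omega=e^{2\pi i\theta}$ and
\[
s_\theta(\beta)=-\Sign\bigl((1-\omega)V+(1-\bar\omega)V^T\bigr),\qquad
\bar s_\theta(\beta)=\lim_{k\to\infty}\frac{s_\theta(\beta^k)}{k},
\]
where $V$ is a Seifert matrix of the closure of $\beta$, and the convention is $s_{1/2}(\sigma_1^3)=2$.
Note that $s_\theta=s_{1-\theta}$.
We write $s=s_{1/2}$ for the classical signature.
The constants in question are
\[
c_-(\theta)=\inf\frac{\bar s_\theta(\beta)}{\ell(\beta)},\qquad
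c_+(\theta)=\sup\frac{\bar s_\theta(\beta)}{\ell(\beta)},
\]
where $\beta\ne1$ runs over the positive braids on any number of strands.
Put $T(x)=2\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part of $x$.
Large torus links give $c_-(\theta)\le T(\theta)$, and the braid $\sigma_1$ gives $c_+(\theta)\ge2\theta$ for $\theta\le1/2$.

Let $b_1$ be the smallest first Betti number of a Seifert surface for the closure of a positive braid.
If the closure is non-split, then $b_1=\ell-m+1$.
Rudolph \cite{Ru} proved that $s>0$ when $b_1>0$.
Feller \cite{F1} found the first linear bound, and conjectured that $s>b_1/2$ when $b_1>0$, and that $c_-(1/2)=1/2$.
His bound was improved by Baader, Dehornoy and Liechti \cite{BDL} and by Feller \cite{F2}, who also proved the conjecture for four strands.
The best known general bound is $s\ge b_1/4+1/2$ for $b_1>0$, due to Greene and Liechti \cite{GL}.
It gives $c_-(1/2)\ge1/4$.
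Baader \cite{Ba} obtained linear lower bounds for the other values of $\theta$.
The recent preprint \cite{X} refutes Feller's inequality by exhibiting positive braid knots on and below the line $s=b_1/2$.
We therefore claim no novelty for the failure of the conjecture for the classical signature.

In Section~\ref{sec:bounds}, we prove the following bounds.
For $0<\theta\le1/2$, put
\begin{gather*}
p=\frac2\pi\bigl(\sin\pi\theta+\pi(1-\theta)\cos\pi\theta\bigr),\qquad
q=\frac2\pi\bigl(\sin\pi\theta-\pi\theta\cos\pi\theta\bigr),\\
a_\pm(\theta)=\frac2\pi\left(\arctan\frac{2\sin\pi\theta}{p+q}\pm\arctan\sqrt{pq}\right).
\end{gather*}

\begin{theorem}\label{thm:bounds}
Let $0<\theta\le1/2$.
Then $a_-(\theta)>0$, and every positive braid $\beta\in B_m$ satisfies
\[
a_-(\theta)\ell(\beta)-(m-1)\le s_\theta(\beta)\le a_+(\theta)\ell(\beta)+(m-1).
\]
Hence $a_-(\theta)\le c_-(\theta)\le c_+(\theta)\le a_+(\theta)$.
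\end{theorem}

At $\theta=1/2$ we have $p=q=2/\pi$, which gives the following.

\begin{cor}\label{cor:half}
\[
c_-(1/2)\ge1-\frac4\pi\arctan\frac2\pi=0.2781\ldots.
\]
A positive braid in $B_m$ with non-split closure satisfies $s\ge0.278\,b_1-0.722\,(m-1)$.
\end{cor}

As $\theta\to0$, Theorem~\ref{thm:bounds} gives the leading term of both constants and the correct order of the next term.

\begin{theorem}\label{thm:small}
As $\theta\to0$, for each choice of sign,
\[
\left(\frac12-o(1)\right)\theta^{3/2}\le\pm\bigl(c_\pm(\theta)-2\theta\bigr)\le\left(\frac4{\sqrt3}+o(1)\right)\theta^{3/2}.
\]
\end{theorem}

For comparison, $T(\theta)$ differs from $2\theta$ only by $2\theta^2$.
The left inequality rests on an exact calculation, which is postponed to Section~\ref{sec:calc}.

In Section~\ref{sec:grid}, we show that $T(\theta)$ is never the best constant.
The method comes from Calegari, Monden and Sato \cite{CMS}.
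To study stable commutator length, they evaluated homogenized $\omega$-signatures on relations which split a twist into commuting factors,
and they bounded the defect by the rank of a Hermitian form.
We apply this to a relation in $B_{n^2}$ whose case $n=2$ corresponds to the chain relation used there.
Let $G_n\in B_{n^2}$ be the positive permutation braid which transposes an $n\times n$ array.
Its length is $\binom n2^2$.

\begin{theorem}\label{thm:grid}
For $n\ge2$ and $0<\theta<1$,
\[
\left|\bar s_\theta(G_n)-T(\theta)\left(\ell(G_n)-\frac{n^2}4\right)\right|\le\frac{5n}4-1.
\]
In particular, $c_-(\theta)<2\theta(1-\theta)$ for every $\theta$.
\end{theorem}

Feller's inequality would have implied that the topological four-genus of a positive braid knot is at least half its genus (see \cite{F2}).
For this application, one could try to replace $s$ by another Levine--Tristram signature, chosen according to the knot.
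This does not work.

\begin{cor}\label{cor:knots}
For $k\ge100$, the closure of $G_{10}^{2k}\sigma_1\cdots\sigma_{99}$ is a positive braid knot of genus $g=2025k$, and
\[
|s_\theta|\le2023k+198<g\qquad\text{for all }0<\theta<1.
\]
\end{cor}

In Section~\ref{sec:perm}, we find the error term with which the slope $1/2$ is correct.

\begin{theorem}\label{thm:perm}\leavevmode
\begin{enumerate}
\def\theenumi{\roman{enumi}}
\item If $\beta\in B_m$ is a product of $N$ positive permutation braids, then
\[
|s(\beta)-\ell(\beta)/2|\le3Nm\lceil\log_2m\rceil.
\]
\item There is $c>0$ such that, for all large $m$, there are positive permutation braids $\beta_\pm\in B_m$ with
\[
\pm\bigl(s(\beta_\pm^N)-\ell(\beta_\pm^N)/2\bigr)\ge cNm\log m\qquad\text{for all }N\ge1.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
We do not determine the exact value of $c_-(1/2)$.
The second inequality in Corollary~\ref{cor:half} is stronger than that of \cite{GL} when $b_1\ge26m$,
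but not for braids with few crossings per strand.
\end{remark}

\section{Preliminaries}

\subsection{Quasimorphisms}

A real function $f$ on a group is a quasimorphism of defect at most $D$ if $|f(xy)-f(x)-f(y)|\le D$ for all $x,y$.
Its homogenization is $\bar f(x)=\lim_k f(x^k)/k$.
We use the following facts freely (see \cite[Section 2.2]{Ca}).

\begin{lemma}
We have $|f-\bar f|\le D$.
The function $\bar f$ is invariant under conjugation, and $\bar f(xy)=\bar f(x)+\bar f(y)$ whenever $x$ and $y$ commute.
\end{lemma}

\subsection{Braids and signatures}

We read braid words from left to right.
A positive permutation braid is a positive braid in which any two strands cross at most once.
Each permutation is represented by exactly one such braid, whose length is the number of inversions \cite{EM}.
The half twist $\Delta_m$ represents the order-reversing permutation.
If $\beta$ is a positive permutation braid, then so is $\beta^{-1}\Delta_m$.

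Signatures are additive under split union and connected sum, and an oriented band move changes them by at most $1$.
The closure of $\alpha\beta$ is obtained from a connected sum of the closures of $\alpha$ and $\beta$ by $m-1$ band moves.
Hence $s_\theta$ is a quasimorphism on $B_m$ of defect at most $m-1$.
It does not change when trivial strands are added.
The formula of Gambaudo and Ghys for torus links \cite[Proposition 5.2]{GG} can be written as
\begin{equation}\label{eq:twist}
\bar s_\theta(\Delta_n^2)=n^2T(\theta)-T(n\theta).
\end{equation}
In particular, $\bar s_\theta(\Delta_n^2)=2\theta\ell(\Delta_n^2)$ if $n\theta\le1$.

Put $S=\sin\pi\theta$ and $C=\cos\pi\theta$.
Let $h$ be the matrix of size $m-1$ with $h_{jj}=2C$, $h_{j,j\pm1}=-1$, and all other entries zero.
For a positive word $\beta=\sigma_{j(1)}\cdots\sigma_{j(\ell)}$, define a Hermitian form on $\C^\ell$ and a subspace by
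\begin{gather*}
Q(x)=S\sum_t|x_t|^2+\frac i2\sum_{t,r}\sgn(r-t)\,h_{j(t)j(r)}\,\bar x_tx_r,\\
K=\Bigl\{x\in\C^\ell\Bigm|\sum_{j(t)=j}x_t=0\text{ for all }j\Bigr\}.
\end{gather*}
A brick is a pair $t<t'$ of consecutive occurrences of one generator.
The vectors with $x_t=1$, $x_{t'}=-1$ and all other entries zero, one for each brick, form a basis of $K$.

\begin{lemma}\label{lem:form}
We have $s_\theta(\beta)=\Sign(Q|_K)$, and the nullity of $Q|_K$ is at most $m-1$.
\end{lemma}

\begin{proof}
The space $K$ is the first homology of the standard Seifert surface with $m$ disks and $\ell$ bands.
Its Seifert matrix in the basis of bricks is well known (see \cite{Co}).
The diagonal entries are $-1$.
Consecutive bricks of one generator give the entries $1$ and $0$.
Interlaced bricks of $\sigma_j$ and $\sigma_{j+1}$ give the entries $\pm1$ and $0$, with the sign depending on which brick starts first.
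All other entries vanish.
Evaluating on bricks shows that, up to transposition,
\[
-V(x,y)=\frac12\sum_tx_ty_t+\frac\epsilon2\sum_{j(r)=j(t)}\sgn(r-t)x_ty_r+\frac{\epsilon'}2\sum_{j(r)=j(t)+1}\sgn(r-t)x_ty_r,
\]
where the signs $\epsilon,\epsilon'$ depend only on conventions.
Since $1-\omega=2S(S-iC)$, the form defining $s_\theta$ is $2S$ times
\[
S\sum_t|x_t|^2+\frac12\sum_{t,r}\sgn(r-t)\,\kappa_{j(t)j(r)}\,\bar x_tx_r.
\]
Here $\kappa$ is tridiagonal and skew-Hermitian, with $\kappa_{jj}=-2i\epsilon C$ and $\kappa_{j,j+1}=\epsilon'(S-iC)$.
Take the complex conjugate if necessary, and multiply each $x_t$ by $\zeta^{j(t)}$ for a suitable $\zeta$ with $|\zeta|=1$.
This preserves $K$ and the signature, and turns $\kappa$ into $ih$.

If $x$ is in the radical of $Q|_K$, then $(Qx)_t$ depends only on $j(t)$.
For $x\in K$ we have
\[
(Qx)_t=(S-iC)x_t-i\sum_{r<t}h_{j(t)j(r)}x_r.
\]
So $x$ is determined by $Qx$, which lies in a space of dimension at most $m-1$.
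\end{proof}

\begin{lemma}\label{lem:cont}
For a positive braid $\beta$, the function $\theta\mapsto\bar s_\theta(\beta)$ is continuous on $(0,1)$.
\end{lemma}

\begin{proof}
Fix $\theta$ and $k$.
By Lemma~\ref{lem:form}, $|s_{\theta'}(\beta^k)-s_\theta(\beta^k)|\le m-1$ for $\theta'$ near $\theta$.
Hence $|\bar s_{\theta'}(\beta)-\bar s_\theta(\beta)|\le3(m-1)/k$.
\end{proof}

\subsection{The Meyer cocycle}

Regard $h$ as a Hermitian form on $\C^{m-1}$, antilinear in the first variable.
In a suitable basis $e_1,\ldots,e_{m-1}$, the reduced Burau representation at $\omega$ is
\[
\rho(\sigma_j)v=v-e^{\pi i\theta}h(e_j,v)e_j,
\]
and it preserves $h$ \cite{Sq}.
The full twist on the strands $a,\ldots,a+n-1$ acts as $\omega^n$ on the span of $e_a,\ldots,e_{a+n-2}$,
and it fixes every vector orthogonal to this span.
We call $\theta$ admissible for $m$ if $\omega$ has finite order prime to $m$.
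Such $\theta$ are dense, and for them $h$ is nondegenerate.

Let $A$ and $B$ be isometries of a nondegenerate Hermitian form $h$.
On the space $\im(A^{-1}-I)\cap\im(I-B)$, consider the Hermitian form
\begin{equation}\label{eq:meyer}
v\longmapsto i\,h(v_1+v_2,v),\qquad v=(A^{-1}-I)v_1=(I-B)v_2.
\end{equation}
Its signature is the Meyer cocycle $\tau(A,B)$, up to an overall sign which we fix by the next theorem (see \cite[Section 2.4]{CC}).
It is a $2$-cocycle and satisfies $\tau(A,B)=\tau(B,A)$.
These properties follow from the symplectic case \cite{Me} by restriction of scalars.
Clearly $\tau$ is additive under orthogonal sums, and $|\tau(A,B)|\le\rank(B-I)$.

\begin{theorem}[{\cite[Theorem A]{GG}, in the form \cite[equation (1)]{CC}}]\label{thm:GG}
If $\theta$ is admissible for $m$, then for $\alpha,\beta\in B_m$,
\[
s_\theta(\alpha\beta)=s_\theta(\alpha)+s_\theta(\beta)+\tau(\rho(\alpha),\rho(\beta)).
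\]
\end{theorem}

\begin{lemma}\label{lem:rank}
Let $\theta$ be admissible for $m$, and let $\alpha,\beta\in B_m$.
\begin{enumerate}
\def\theenumi{\alph{enumi}}
\item If $\rho(\alpha)$ and $\rho(\beta)$ commute, then $\bar s_\theta(\alpha\beta)=\bar s_\theta(\alpha)+\bar s_\theta(\beta)$.
\item If $\rank(\rho(\beta)-\lambda I)\le r$ for some $\lambda$ with $|\lambda|=1$, then
\[
|\bar s_\theta(\alpha\beta)-\bar s_\theta(\alpha)-\bar s_\theta(\beta)|\le2r.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Give $U(h)\times\mathbb{Z}$ the group law $(A,a)(B,b)=(AB,a+b+\tau(A,B))$.
Then $f(A,a)=a$ is a quasimorphism.
By Theorem~\ref{thm:GG}, the map $(\rho,s_\theta)$ is a homomorphism from $B_m$ to this group, and it pulls $\bar f$ back to $\bar s_\theta$.
Since $\tau$ is symmetric, $f$ is a class function, and lifts of commuting matrices commute.
This proves (a).

Let $x$ and $y$ be the images of $\alpha$ and $\beta$.
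The element $(\lambda I,0)$ is central, so multiplying $y$ by its inverse does not change $\bar f(xy)-\bar f(x)-\bar f(y)$.
Thus we may assume $\lambda=1$.
The element $(xy)^k$ is the product of $x^k$ and $k$ conjugates of $y$.
Therefore
\[
|f((xy)^k)-f(x^k)-kf(y)|\le kr,
\]
and so $|\bar f(xy)-\bar f(x)-f(y)|\le r$.
The case $x=1$ gives $|\bar f(y)-f(y)|\le r$, and (b) follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:bounds}}\label{sec:bounds}

We add to $Q$ an imaginary part which vanishes on $K$, and estimate the argument of the determinant one letter at a time.
The use of such arguments to count signs is familiar from the Maslov index (see \cite{BG}),
and Lemma~\ref{lem:disk} below is an analogue of Weyl's disks in spectral theory.

Let $h^\pm$ be the matrices
\[
h^\pm_{jk}=\frac1{2\pi}\int_{-\pi}^{\pi}\max\{\pm(2C-2\cos\xi),0\}\,e^{i(k-j)\xi}\,d\xi.
\]
They are positive semidefinite, and $h=h^+-h^-$.
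The diagonal entries of $h^-$ are
\[
\frac1{2\pi}\int_{-\pi\theta}^{\pi\theta}(2\cos\xi-2C)\,d\xi=q,
\]
and those of $h^+$ are $q+2C=p$.
Choose vectors $u_t$ and $v_t$ in a Hilbert space, depending only on $j(t)$, such that
$\langle u_t,u_r\rangle=h^+_{j(t)j(r)}$ and $\langle v_t,v_r\rangle=h^-_{j(t)j(r)}$.
Define the $\ell\times\ell$ matrix $M$ by
\begin{equation}\label{eq:M}
x^*Mx=Q(x)+\frac i2\Bigl(\bigl\|\sum_tx_tu_t\bigr\|^2+\bigl\|\sum_tx_tv_t\bigr\|^2\Bigr).
\end{equation}
The second term vanishes on $K$.
The entries of $M$ are
\[
M_{tr}=i\langle u_t,u_r\rangle\quad(t<r),\qquad
M_{tr}=i\langle v_t,v_r\rangle\quad(t>r),\qquad
M_{tt}=z:=S+\frac i2(p+q).
\]
Let $M_t$ be the leading $t\times t$ submatrix, with $\det M_0=1$.
The ratios $\det M_t/\det M_{t-1}$ are called the pivots.

Let $\mathcal D$ be the closed disk with center $z$ and radius $\sqrt{pq}$.
It lies in the closed upper half plane.
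Since $|z|^2-pq=S^2+C^2=1$, it does not contain $0$.
The arguments of its points lie between
\[
\arg z-\arctan\sqrt{pq}=\frac\pi2(1-a_+(\theta))
\quad\text{and}\quad
\arg z+\arctan\sqrt{pq}=\frac\pi2(1-a_-(\theta)).
\]

\begin{lemma}\label{lem:disk}
All $M_t$ are invertible, and all pivots of $M$ lie in $\mathcal D$.
\end{lemma}

\begin{proof}
Suppose that $M_{t-1}$ is invertible.
Let $x\in\C^t$ satisfy $x_t=1$ and $(M_tx)_r=0$ for $r<t$.
Then the $t$-th pivot is $(M_tx)_t$.
Put
\[
A_r=\sum_{k\le r}x_kv_k,\qquad B_r=\sum_{r<k\le t}x_ku_k.
\]
We have
\[
(M_tx)_r=zx_r+i\langle v_r,A_{r-1}\rangle+i\langle u_r,B_r\rangle.
\]
For $r<t$, multiply this by $2\bar x_r$ and take the imaginary part.
The result is
\[
0=\|A_r\|^2-\|A_{r-1}\|^2+\|B_{r-1}\|^2-\|B_r\|^2.
\]
Sum over $r<t$.
Since $A_0=0$ and $B_{t-1}=u_t$, we obtain $\|A_{t-1}\|^2=p-\|B_0\|^2\le p$.
Hence
\[
|(M_tx)_t-z|=|\langle v_t,A_{t-1}\rangle|\le\sqrt{pq}.
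\]
So the pivot lies in $\mathcal D$. It is nonzero, and the induction continues.
\end{proof}

\begin{lemma}\label{lem:arg}
Let $\Theta$ be the sum of the arguments, in $[0,\pi]$, of the pivots of $M$, and put $b=\dim K$.
Then
\[
0\le\Theta-\frac\pi2\bigl(b-s_\theta(\beta)\bigr)\le\pi(\ell-b).
\]
\end{lemma}

\begin{proof}
Consider the convex set of matrices $N$ for which $(N-N^*)/2i$ is positive definite.
Each eigenvalue and each pivot of such a matrix has the form $x^*Nx$ with $x\ne0$, so its argument lies in $(0,\pi)$.
The sum of the arguments of the eigenvalues and the sum of the arguments of the pivots are continuous branches of $\arg\det N$.
They agree at $iI$, and hence everywhere.
Denote this function by $\Theta(N)$.

Since the complex general linear group is connected, $\Theta(P^*NP)=\Theta(N)$ for invertible $P$.
Computing the pivots in a basis whose first $b$ vectors span $K$, we get
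\[
0\le\Theta(N)-\Theta(N|_K)\le\pi(\ell-b).
\]
By (\ref{eq:M}), this applies to $N=M+i\varepsilon I$ with $\varepsilon>0$.
Let $\varepsilon\to0$.
Then $\Theta(N)\to\Theta$ by Lemma~\ref{lem:disk}.
In an orthonormal basis of $K$, we have $N|_K=Q|_K+i\varepsilon I$.
A positive, zero or negative eigenvalue of $Q|_K$ contributes $0$, $\pi/2$ or $\pi$, respectively, to the limit of $\Theta(N|_K)$.
By Lemma~\ref{lem:form}, this limit is $\frac\pi2(b-s_\theta(\beta))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Lemma~\ref{lem:disk} gives $(1-a_+)\ell\le2\Theta/\pi\le(1-a_-)\ell$.
By Lemma~\ref{lem:arg},
\[
a_-\ell-(\ell-b)\le s_\theta(\beta)\le a_+\ell+(\ell-b).
\]
Since $\ell-b\le m-1$, this proves the inequalities for $s_\theta$.
Applying them to the powers of $\beta$ gives the bounds on $c_\pm$.

To see that $a_->0$, put $y=\pi\theta$.
We have $1-y\cot y\le1-\cos y<y^2/2$ and $\cot y\le1/y$.
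Therefore
\[
pq=\frac{4S^2}{\pi^2}(1-y\cot y)\bigl(1+(\pi-y)\cot y\bigr)<2\theta S^2\le S^2.
\]
Thus $\mathcal D$ lies in the open right half plane, which means that $a_->0$.
\end{proof}

\section{The transposition braids}\label{sec:grid}

Let $m=n^2$.
Label the positions by the pairs $(a,b)\in\{0,\ldots,n-1\}^2$ in lexicographic order.
Let $G=G_n$ and $H$ be the positive permutation braids of
\[
(a,b)\mapsto(b,a)\qquad\text{and}\qquad(a,b)\mapsto(a,n-1-b).
\]
The inversions of the first permutation are the pairs $(a,b),(a',b')$ with $a<a'$ and $b>b'$, so $\ell(G)=\binom n2^2$.
The braid $H$ consists of half twists on $n$ disjoint blocks of $n$ strands.

\begin{lemma}\label{lem:relation}
We have $GHGH=HGHG=\Delta_m$.
In particular, $G$ commutes with $HGH$ and with $\Delta_m$.
\end{lemma}

\begin{proof}
Both products are positive, and both induce $(a,b)\mapsto(n-1-a,n-1-b)$.
So any two strands cross at least once.
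The length of each product is $2\binom n2^2+2n\binom n2=\binom m2$.
Hence any two strands cross exactly once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
By Lemma~\ref{lem:cont}, we may assume that $\theta$ is admissible for $m$.
Since $HGH$ is conjugate to $GH^2$, Lemma~\ref{lem:relation} gives
\[
\bar s_\theta(\Delta_m)=\bar s_\theta(G)+\bar s_\theta(GH^2).
\]
The matrix $\rho(H^2)$ acts as $\omega^n$ on the span of the $e_j$ with $n\nmid j$.
This span has codimension $n-1$.
By Lemma~\ref{lem:rank} (b), we obtain
\[
|\bar s_\theta(\Delta_m)-2\bar s_\theta(G)-\bar s_\theta(H^2)|\le2(n-1).
\]
By (\ref{eq:twist}),
\[
\bar s_\theta(\Delta_m)=\tfrac12\bigl(n^4T(\theta)-T(n^2\theta)\bigr),\qquad
\bar s_\theta(H^2)=n\bigl(n^2T(\theta)-T(n\theta)\bigr).
\]
Since $n^4/4-n^3/2=\ell(G)-n^2/4$, it follows that
\[
\left|\bar s_\theta(G)-T(\theta)\left(\ell(G)-\frac{n^2}4\right)-\frac n2T(n\theta)+\frac14T(n^2\theta)\right|\le n-1.
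\]
The stated estimate follows from $0\le T\le1/2$.
For $n>5/T(\theta)$, it gives $\bar s_\theta(G)<T(\theta)\ell(G)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:knots}]
The braid $G_{10}^2$ is pure, so the closure is a knot.
Since $\ell(G_{10})=2025$, we have $2g=b_1=4050k$.
Theorem~\ref{thm:grid} gives $|\bar s_\theta(G_{10})|\le1011.5$ for every $\theta$.
Hence $|s_\theta(G_{10}^{2k})|\le2023k+99$.
The remaining $99$ letters change the signature by at most $99$.
\end{proof}

\section{Permutation braids}\label{sec:perm}

In this section $\theta=1/2$, so $S=1$ and $C=0$.

\subsection{Proof of Theorem~\ref{thm:perm} (i)}

A shuffle is a positive permutation braid in which, for some $k$, no two of the first $k$ strands cross and no two of the last $m-k$ strands cross.
It is given by a Young diagram: the cell in row $a$ and column $b$ carries the letter $\sigma_{k+b-a}$, and the word is read row by row.

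\begin{lemma}\label{lem:shuffle}
A shuffle $\beta\in B_m$ satisfies $|2s(\beta)-\ell(\beta)|\le m-1$.
\end{lemma}

\begin{proof}
Let $K'\supset K$ be defined by the equations $\sum_{j(t)=j}x_t=0$ for odd $j$ only.
For odd $j$, put $y_j(t)=\sum_{r<t,\,j(r)=j}x_r$.
This is the coefficient of the brick of $\sigma_j$ which spans $t$, or zero if there is none.
Completing squares on $K'$ gives
\begin{gather*}
Q(x)=\sum_{j(t)\text{ even}}\bigl|x_t+i\bigl(y_{j(t)-1}(t)+y_{j(t)+1}(t)\bigr)\bigr|^2+W,\\
W=\sum_{j(t)\text{ odd}}|x_t|^2-\sum_{j(t)\text{ even}}\bigl|y_{j(t)-1}(t)+y_{j(t)+1}(t)\bigr|^2.
\end{gather*}
Here $W$ is a form on the span of the bricks of odd generators.
It is a version of the Goeritz form used in \cite{F2,GL}.

A brick consists of two cells $(a,b)$ and $(a+1,b+1)$. We call $a$ its row.
Exactly two letters of neighboring generators lie between them, namely $(a,b+1)$ and $(a+1,b)$.
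Hence the diagonal entries of $W$ are $2-2=0$, and $W$ only pairs bricks whose rows differ by $1$.
Changing the signs of the bricks in odd rows turns $W$ into $-W$, so $\Sign W=0$.

Therefore $\Sign(Q|_{K'})$ is the number of letters of even index.
This number differs from $s(\beta)$ by at most $\dim K'/K$, which is at most the number of even generators.
Exchange the roles of even and odd, and add the two estimates.
\end{proof}

Let $D(m)$ be the maximum of $|s-\ell/2|$ over the positive permutation braids in $B_m$.
Each of them is a product of two factors.
The first consists of positive permutation braids on $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$ strands placed side by side, and the second is a shuffle.
By Lemma~\ref{lem:shuffle} and the bound on the defect,
\[
D(m)\le D(\lfloor m/2\rfloor)+D(\lceil m/2\rceil)+\tfrac32(m-1).
\]
Since $D(1)=0$, induction gives $D(m)\le\frac32m\lceil\log_2m\rceil$.
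For a product of $N$ such braids, $|s-\ell/2|\le N(D(m)+m-1)$.
This proves (i).

\subsection{Proof of Theorem~\ref{thm:perm} (ii)}

Put $d=\bar s_{1/2}-\ell/2$.
By (\ref{eq:twist}), we have $d(\Delta_r^2)=r/2$ for even $r$.
Fix $n=16$ and an odd integer $k\ge3$, and put $m=n^k$.
To apply Lemma~\ref{lem:rank}, we regard $B_m$ as a subgroup of $B_{m+1}$, for which $1/2$ is admissible.
In particular, $d$ has defect at most $2m$.

Divide the strands into $m/n$ blocks of $n$ consecutive strands.
We call a braid cabled if it is obtained from a braid in $B_{m/n}$ by replacing each strand with $n$ parallel strands.
The cabled braids form a subgroup.
They commute with the product $H$ of the half twists on all blocks, and $d(H)=m/4$.

\begin{lemma}\label{lem:cable}
The function $d$ vanishes on cabled braids.
If $\gamma$ is a pure cabled braid or an even power of $H$, then for all $\alpha,\beta\in B_m$,
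\[
|d(\alpha\gamma\beta)-d(\alpha\beta)-d(\gamma)|\le2m/n.
\]
\end{lemma}

\begin{proof}
At $\omega=-1$, the representation $\rho$ is the action on the first homology of the double cover of the disk branched at $m+1$ points.
Let $F$ be a disk around the first $m$ points, with a smaller disk around each block removed.
The braid $\gamma$ is represented by a homeomorphism supported in $F$.
Since $n$ is even, the preimage of $F$ consists of two copies of $F$, and the lift of $\gamma$ is supported there.

The deck involution acts on homology as $-1$.
So the first homology groups of the two copies have the same image $L$, and $\dim L\le m/n$.
The image of $\rho(\gamma)-I$ lies in $L$.
The inequality now follows from Lemma~\ref{lem:rank} (b) and conjugation invariance.

Since $L$ is spanned by boundary curves of the copies of $F$, the map $\rho(\gamma)-I$ vanishes on $L$.
Hence the matrices of pure cabled braids commute, and $d$ is a homomorphism on these braids by Lemma~\ref{lem:rank} (a).
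They are generated by conjugates of the cable of $\sigma_1^2$.
This cable is $\Delta_{2n}^2$ times the inverses of the full twists on two blocks, so $d$ takes the value $n-n/2-n/2=0$ on it.
Finally, every cabled braid has a pure power.
\end{proof}

Label the positions by the words $(a_1,\ldots,a_k)\in\{0,\ldots,n-1\}^k$ in lexicographic order.
To flip a digit $a$ means to replace it by $n-1-a$.
Thus $H$ flips the last digit.
We use the following positive permutation braids:
\begin{itemize}
\item $G$ exchanges the last two digits;
\item $E$ flips the digit in place $k-1$;
\item $Y_j$ moves the digit in place $k-1$ to place $j$, and shifts those in places $j,\ldots,k-2$ to the right.
\end{itemize}
The braids $E$ and $Y_j$ are cabled, and $G$ consists of parallel copies of $G_n$.
Put
\[
R=(GY_1)\cdots(GY_{k-1}),\qquad R'=(HGY_1)\cdots(HGY_{k-1}).
\]
We call the $j$-th factor the $j$-th round.
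After $j$ rounds of $R$, the word $(a_1,\ldots,a_k)$ has become
\[
(a_k,a_{k-1},\ldots,a_{k-j+1},a_1,\ldots,a_{k-j}).
\]
The same holds for $R'$, with the first $j$ digits flipped.

\begin{lemma}
The braids $R$ and $R'$ are positive permutation braids.
\end{lemma}

\begin{proof}
Take two strands, and let $u\le v$ be the first and last indices at which their initial words differ.
Before the round which moves $a_v$ forward, their order is decided by $a_u$.
After that round, it is decided by $a_v$, which is not changed again.
So they can cross only in that round, and they never cross if $v=1$.
In that round, they can cross only in $H$ if $u=v$, only in $G$ if $u=v-1$, and only in $Y_j$ if $u<v-1$.
\end{proof}

\begin{lemma}\label{lem:difference}
We have $d(R')-d(R)\ge(k-1)m/8-4m$.
\end{lemma}

\begin{proof}
The braid $EH=HE$ consists of parallel copies of $\Delta_{n^2}$, so it commutes with $G$ by Lemma~\ref{lem:relation}.
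Hence $H^jG=E^{-j}GE^jH^j$.
Moving all factors $H$ to the right, we get
\[
R'=(E^{-1}GEY_1)(E^{-2}GE^2Y_2)\cdots(E^{1-k}GE^{k-1}Y_{k-1})\,H^{k-1}.
\]

At the start of round $j$, the last two places hold $a_{k-j}$ and $a_{k-j+1}$.
Let $F_j$ be the positive permutation braid which flips the places then holding $a_{k-r}$ for odd $r>j$, and $a_{k-r+1}$ for odd $r<j$.
It involves only the first $k-2$ places.
So it is an $n^2$-fold cable, and it commutes with $G$.
Replacing the $j$-th factor $G$ by $F_j^{-1}GF_j$ gives
\[
R'=X_0GX_1G\cdots GX_{k-1}H^{k-1},
\]
where all $X_j$ are cabled, and
\[
X_j=F_jE^jY_jE^{-j-1}F_{j+1}^{-1}\qquad(1\le j\le k-2).
\]

In this product every digit is flipped an even number of times.
Indeed, $a_{k-j+1}$ is flipped $j$ times by $E^j$, and once by $F_{j+1}^{-1}$ exactly when $j$ is odd.
The digit $a_{k-j-1}$ is flipped $j+1$ times by $E^{-j-1}$, and once by $F_j$ exactly when $j+1$ is odd.
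Any other digit is flipped by both of $F_j$ and $F_{j+1}^{-1}$, or by neither.
Hence $Y_j^{-1}X_j$ is a pure cabled braid for $1\le j\le k-2$.

By Lemma~\ref{lem:cable}, replacing one of these $X_j$ by $Y_j$ changes $d$ by at most $2m/n$.
Removing $H^{k-1}$ lowers $d$ by at least $(k-1)m/4-2m/n$.
Removing $X_0$ and replacing $X_{k-1}$ by $Y_{k-1}$ change $d$ by at most $2m$ each.
Thus
\[
d(R')-d(R)\ge(k-1)m\left(\frac14-\frac2n\right)-4m.\qedhere
\]
\end{proof}

By Lemma~\ref{lem:difference}, one braid $\beta\in\{R,R'\}$ satisfies $|d(\beta)|\ge(k-1)m/16-2m$.
The positive permutation braid $\beta^{-1}\Delta_m$ satisfies
\[
|d(\beta^{-1}\Delta_m)+d(\beta)|\le m/4+2m.
\]
Thus there are positive permutation braids $\beta_\pm$ with $\pm d(\beta_\pm)\ge(k-1)m/16-5m$.
For an arbitrary large number $m'$ of strands, take the largest odd $k$ with $16^k\le m'$, and add trivial strands.
Then $m>m'/256$.
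Since $|s(\beta_\pm^N)-N\bar s_{1/2}(\beta_\pm)|\le m-1$, this proves (ii).

\section{Calculation of homogenized signatures}\label{sec:calc}

It remains to prove Theorem~\ref{thm:small}.
Throughout this section, $\theta<1/2$.

\subsection{The Meyer cocycle on lines and planes}

Let $\theta$ be admissible for $m$.
For an isometry $A$ of a nondegenerate subspace of $(\C^{m-1},h)$, put
\[
\psi(A)=\lim_{k\to\infty}\frac1k\sum_{j=1}^{k-1}\tau(A^j,A).
\]
The limit exists because $\tau$ is a bounded cocycle.
The function $\psi$ is additive under orthogonal sums, and $\psi(I)=0$.
By Theorem~\ref{thm:GG},
\begin{equation}\label{eq:psi}
\bar s_\theta(\beta)=s_\theta(\beta)+\psi(\rho(\beta)).
\end{equation}

\begin{lemma}\label{lem:psi}\leavevmode
\begin{enumerate}
\def\theenumi{\alph{enumi}}
\item On a line where $h$ is positive, $\psi(e^{2\pi ix})=2\{x\}-1$ for $x\notin\mathbb{Z}$.
\item On a plane, $\psi(A)=0$ if $A$ has two distinct eigenvalues off the unit circle.
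\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $w(x)=2\{x\}-1$ for $x\notin\mathbb{Z}$, and $w(x)=0$ for $x\in\mathbb{Z}$.
By (\ref{eq:meyer}), there is a fixed sign $\eta$ such that, for $x,y\notin\mathbb{Z}$,
\[
\tau(e^{2\pi ix},e^{2\pi iy})=-\eta\sgn(\cot\pi x+\cot\pi y).
\]
Hence $\tau(e^{2\pi ix},e^{2\pi iy})=\eta\,(w(x)+w(y)-w(x+y))$ for all $x,y$, and $\psi(e^{2\pi ix})=\eta w(x)$.
The matrix $\rho(\sigma_1)$ acts as $e^{2\pi i(\theta+1/2)}$ on the positive line $\C e_1$, and trivially on its orthogonal complement.
So (\ref{eq:psi}) for $\sigma_1$ reads $2\theta=2\eta\theta$, and $\eta=1$.

(b) The two eigenlines are isotropic for $h$.
For the pair $(A^j,A)$, the form (\ref{eq:meyer}) is defined on the whole plane and vanishes on both eigenlines.
Hence its signature is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}

For $r\ge1$, consider the positive braid
\[
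\beta_r=(\sigma_r\cdots\sigma_1\sigma_1\cdots\sigma_r)^2\,(\sigma_{r+1}\cdots\sigma_{2r}\sigma_{2r}\cdots\sigma_{r+1})\in B_{2r+1}
\]
of length $6r$.
Its middle strand goes twice around the first $r$ strands, and then once around the last $r$ strands.
Put
\[
x=(r+1)\theta,\qquad\mu=\frac{\sin^2r\pi\theta}{\sin^2\pi x}.
\]

\begin{lemma}\label{lem:exact}
Suppose that $1/2<x<1$ and
\begin{equation}\label{eq:trace}
2\cos3\pi x-4(\mu-1)\sin2\pi x\,\sin\pi x>2.
\end{equation}
Then $\bar s_\theta(\beta_r)=2\theta\ell(\beta_r)+4-6x$.
\end{lemma}

\begin{proof}
The hypotheses are open conditions on $\theta$.
By Lemma~\ref{lem:cont}, we may assume that $\theta$ is admissible for $2r+1$.
Let $P$ and $P'$ be the full twists on the first and last $r+1$ strands.
Let $Z$ and $Z'$ be the full twists on the first and last $r$ strands.
Then $Z$ and $Z'$ commute with each other and with $P$ and $P'$, and
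\[
\beta_r=P^2P'Z^{-2}Z'^{-1}.
\]
Since $x<1$, we have $\bar s_\theta=2\theta\ell$ on these four twists.
Thus it suffices to show that
\[
\delta:=\bar s_\theta(P^2P')-\bar s_\theta(P^2)-\bar s_\theta(P')=4-6x.
\]
The images of $\rho(P^{-2})-I$ and $\rho(P')-I$ lie in the spans of $e_1,\ldots,e_r$ and $e_{r+1},\ldots,e_{2r}$, respectively.
Hence $\tau(\rho(P^2),\rho(P'))=0$, and (\ref{eq:psi}) gives
\[
\delta=\psi(\rho(P^2P'))-\psi(\rho(P^2))-\psi(\rho(P')).
\]

Put
\[
f=\sum_{j=1}^r\sin(j\pi\theta)\,e_j,\qquad f'=\sum_{j=1}^r\sin(j\pi\theta)\,e_{2r+1-j}.
\]
There is an orthogonal decomposition
\[
\C^{2r}=\operatorname{span}(e_1,\ldots,e_{r-1})\oplus\operatorname{span}(f,f')\oplus\operatorname{span}(e_{r+2},\ldots,e_{2r}),
\]
which is invariant under $P$ and $P'$.
The twist $P'$ acts trivially on the first summand, and $P$ acts trivially on the last.
So only the middle plane contributes to $\delta$.
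On this plane,
\[
h(f,f)=h(f',f')=\sin r\pi\theta\,\sin\pi x>0,\qquad h(f,f')=-\sin^2r\pi\theta.
\]
The braid $P^2$ multiplies $f$ by $e^{4\pi ix}$ and fixes its orthogonal complement.
The braid $P'$ multiplies $f'$ by $e^{2\pi ix}$ and fixes its orthogonal complement.
By Lemma~\ref{lem:psi} (a), the corresponding values of $\psi$ are $4x-3$ and $2x-1$.

On the same plane, $P^2P'$ has determinant $e^{6\pi ix}$ and trace
\[
e^{4\pi ix}+e^{2\pi ix}+\mu\,(e^{4\pi ix}-1)(e^{2\pi ix}-1).
\]
After multiplying the matrix by $e^{-3\pi ix}$, the determinant is $1$ and the trace is the left side of (\ref{eq:trace}).
So the eigenvalues are distinct and off the unit circle, and $\psi$ vanishes by Lemma~\ref{lem:psi} (b).
Therefore $\delta=-(4x-3)-(2x-1)=4-6x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
As $\theta\to0$, we have $q=\frac{2\pi^2}3\theta^3+O(\theta^5)$ and $p=q+2\cos\pi\theta$.
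Hence
\[
a_\pm(\theta)=2\theta\pm\frac4{\sqrt3}\theta^{3/2}+o(\theta^{3/2}),
\]
and Theorem~\ref{thm:bounds} gives the right inequality.

For the left inequality, choose $r$ so that $x=(r+1)\theta=\frac23\mp\frac13\sqrt\theta+O(\theta)$.
Then
\[
2\cos3\pi x=2-\pi^2\theta+o(\theta),\qquad
\mu-1=\frac{2\pi}{\sqrt3}\theta+o(\theta),\qquad
\sin2\pi x\,\sin\pi x\to-\frac34.
\]
The left side of (\ref{eq:trace}) is therefore $2+\pi(2\sqrt3-\pi)\theta+o(\theta)$, which exceeds $2$ for small $\theta$.
Since $\ell(\beta_r)=(4+o(1))/\theta$, Lemma~\ref{lem:exact} gives
\[
\frac{\bar s_\theta(\beta_r)}{\ell(\beta_r)}=2\theta\pm\left(\frac12+o(1)\right)\theta^{3/2}.\qedhere
\]
\end{proof}

\end{document}
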